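# Exact Radiation Formulas and Energy Positivity in Parity-Violating Tetrad Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized four-parameter tetrad theory, including its parity-odd coupling $a_4v^\mu a_\mu$, for an arbitrary conserved compact source with spin. All eight modes of the nondegenerate theory travel at the speed of light. The coupling-dependent vector speeds reported recently come from one sign in the vector action. The vector modes generically form a double pole instead, and the torsion of a radiating spin source then tends to a nonzero limit at null infinity. The radiated energy and momentum are nevertheless finite, and we obtain them in closed form. A source emits no vector radiation if and only if its spin current couples only to the vector and axial torsion. Any other source can be made to radiate arbitrarily negative energy without changing its metric waveform. Among all theories with a graviton, the radiated energy is nonnegative for every admissible source if and only if $a_1<0$, $a_4^2=-(a_1+a_2)(9a_1-4a_3)$ and $a_2(9a_2+4a_3)\ge0$. This set contains a parity-violating family.

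## I. Introduction

A theory of gravity can be compared with wave observations only when we know which waves a source emits and how much energy they remove. We answer both questions at linear order for the general tetrad theory quadratic in torsion. It has three parity-even couplings [1] and one parity-odd coupling [2,3]. Its stationary far field was found in Ref. [3].

The parity-even vacuum theory is well understood. Higher-order poles in tetrad propagators, and their relation to ghosts, go back to Refs. [4,5]. The wave polarizations were classified in Ref. [6]. References [7,8] counted the modes and found a resonant vector sector, and Ref. [8] listed the stable parity-even branches. Radiation from Newtonian point masses was treated in Ref. [9], where the waveform is that of general relativity.

For $a_4\neq0$, Kang, Li and Tong [10] reported ghost-free regions with propagating vector modes. Nashed [11] took up the sourced problem on Minkowski spacetime. That paper finds eight modes, an unbounded vector Hamiltonian, and two vector branches whose speeds depend on $a_4$. Its amplitudes and fluxes are built from simple poles and a $1/r$ falloff, and sources on the degenerate parameter surfaces are not treated.

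We confirm the mode count and the presence of a ghost, but not the speeds or the vector fluxes. We replace the far-zone map of Ref. [11] by four results:

1. the retarded field at all distances, Eq. (21);
2. the radiated four-momentum including the double pole, Eq. (32);
3. a necessary and sufficient condition for a source to emit no vector waves, Eq. (36);
4. a necessary and sufficient condition on the couplings for nonnegative radiated energy, Eq. (46).

Table I places these results among the closest studies.

**Table I.** Related work.

| Work | Couplings | Sources | Outcome |
|---|---|---|---|
| Shirafuji–Nashed [3] | Four | Stationary | Far field and charges |
| Golovnev et al. [7], Bahamonde et al. [8] | $a_4=0$ | Vacuum | Modes and stable branches |
| Kang–Li–Tong [10] | Four | Cosmological background | Kinetic conditions |
| Nashed [11] | Four, generic | Compact | Simple-pole far zone |
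| This work | Four, any $a_1\ne0$ | Compact, with spin | Exact field, four-momentum, positivity criterion |

Section II puts the field equations in triangular form, and Sec. III gives the spectrum. Sections IV and V derive the retarded field and the radiated four-momentum. Section VI studies the sign of the energy. Section VII treats the degenerate couplings, and Sec. VIII concludes.

## II. Tetrad Theory and Linearized Equations

We take $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$, $\epsilon_{0123}=+1$ and $\kappa=8\pi G$. The opposite orientation only reverses the sign of $a_4$. A dot between tensors denotes full contraction. For a one-form $w$ and a two-form $F$, let
$$
(dw)_{\mu\nu}=\partial_\mu w_\nu-\partial_\nu w_\mu,\qquad
(\operatorname{div}F)_\mu=\partial^\nu F_{\nu\mu},\qquad
(\star F)_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}.\tag{1}
$$
These operations satisfy
$$
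\star\star=-1,\qquad \operatorname{div}\star dw=0,\qquad \partial\cdot\operatorname{div}F=0,\qquad
\Box F=d\operatorname{div}F-\star d\operatorname{div}\star F.\tag{2}
$$

The torsion of the tetrad $b^k{}_\mu$ is $T^\lambda{}_{\mu\nu}=b_k{}^\lambda(\partial_\nu b^k{}_\mu-\partial_\mu b^k{}_\nu)$. Its irreducible parts are $v_\mu=T^\lambda{}_{\lambda\mu}$, $a_\mu=\frac16\epsilon_{\mu\nu\rho\sigma}T^{\nu\rho\sigma}$ and
$$
t_{\lambda\mu\nu}=T_{(\lambda\mu)\nu}+\tfrac13g_{\nu(\lambda}v_{\mu)}-\tfrac13g_{\lambda\mu}v_\nu .
$$
The Lagrangian is
$$
\mathcal L_G=\frac{\sqrt{-g}}{\kappa}\left(a_1\,t\cdot t+a_2\,v\cdot v+a_3\,a\cdot a+a_4\,v\cdot a\right).\tag{3}
$$
We use the combinations
$$
\alpha=-3a_1,\quad s=a_1+a_2,\quad c=a_1-\tfrac49a_3,\quad m=\tfrac13a_4,\quad f_1=sc+m^2,\tag{4}
$$
so that $3a_2=\alpha+3s$. We always assume $a_1\ne0$, since otherwise there is no graviton. Until Sec. VII we also assume $a_2f_1\neq0$. The couplings with the correct Newtonian limit are [1]
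$$
a_1=-\frac1{3(1-\epsilon)},\qquad a_2=\frac1{3(1-4\epsilon)}.\tag{5}
$$
We impose this condition only where stated.

### A. Quadratic Action and Field Equations

The combination $-\frac13t\cdot t+\frac13v\cdot v-\frac34a\cdot a$ equals $R/2$ up to a divergence [1]. With $\tilde v_\mu=\frac32a_\mu$, the Lagrangian is therefore equivalent to
$$
\frac{\sqrt{-g}}{\kappa}\left(\frac\alpha2R+s\,v\cdot v+2m\,v\cdot\tilde v-c\,\tilde v\cdot\tilde v\right).\tag{6}
$$
The quadratic form in $(v,\tilde v)$ has determinant $-f_1$.

Write $b^k{}_\mu=\delta^k_\mu+e^k{}_\mu$ and $e_{\mu\nu}=\frac12h_{\mu\nu}+A_{\mu\nu}$, with $h_{\mu\nu}$ symmetric and $A_{\mu\nu}$ antisymmetric. Let $h$ be the trace and $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\eta_{\mu\nu}h$. To first order,
$$
v_\mu=\tfrac14\partial_\mu h-\tfrac12\partial^\nu\bar h_{\mu\nu}-(\operatorname{div}A)_\mu,\qquad
\tilde v=-\operatorname{div}\star A,\tag{7}
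$$
and hence
$$
\partial\cdot v=-\tfrac12R,\qquad\partial\cdot\tilde v=0.\tag{8}
$$
The torsion is invariant under the gauge transformations $e_{\mu\nu}\to e_{\mu\nu}+\partial_\nu\xi_\mu$.

Matter couples through $\int d^4x\,e\cdot\tau$, where $\partial^\nu\tau_{\mu\nu}=0$. We write $\tau_{\mu\nu}=\Theta_{\mu\nu}+Y_{\mu\nu}$ for the symmetric and antisymmetric parts, and $\Theta$ for the trace. The two-form $Y$ is half the divergence of the spin current.

Define
$$
w=sv+m\tilde v,\qquad\tilde w=mv-c\tilde v.\tag{9}
$$
The torsion terms in Eq. (6) vary by $2w\cdot\delta v+2\tilde w\cdot\delta\tilde v$. Using Eq. (7) and integrating by parts gives
$$
\alpha G_{\mu\nu}=\kappa\Theta_{\mu\nu}+2\partial_{(\mu}w_{\nu)}-2\eta_{\mu\nu}\,\partial\cdot w,\tag{10}
$$
$$
dw+\star d\tilde w=-\kappa Y,\tag{11}
$$
where $G_{\mu\nu}$ is the linearized Einstein tensor. By Eq. (8), the trace of Eq. (10) is
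$$
6a_2\,\partial\cdot v=\kappa\Theta.\tag{12}
$$

### B. Triangular Wave System

Because $w$ is gauge invariant, we can solve a wave equation for $\xi_\mu$ to impose the generalized harmonic gauge
$$
\partial^\nu\bar h_{\mu\nu}=\frac2\alpha w_\mu.\tag{13}
$$
The field equations then imply
$$
\Box w=-\kappa\operatorname{div}Y+s\,d(\partial\cdot v),\tag{14a}
$$
$$
\Box\bar h_{\mu\nu}=-\frac{2\kappa}\alpha\Theta_{\mu\nu}+\frac{2s}\alpha\eta_{\mu\nu}\,\partial\cdot v,\tag{14b}
$$
$$
\Box A=\mathcal D\,dw+\frac\kappa{f_1}(sY-m\star Y),\tag{14c}
$$
with
$$
\mathcal D=\frac{s-c}{f_1}-\frac1\alpha.\tag{15}
$$

Equation (14a) is the divergence of Eq. (11). The divergence of $w$ is a multiple of $\partial\cdot v$ by Eq. (8), and a wave equation for its parity-even analog appears in Ref. [3].

Equation (14b) follows from Eq. (10) and
$$
G_{\mu\nu}=-\tfrac12\Box\bar h_{\mu\nu}+\partial_{(\mu}\partial^\lambda\bar h_{\nu)\lambda}-\tfrac12\eta_{\mu\nu}\partial^\lambda\partial^\sigma\bar h_{\lambda\sigma}.
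$$

For Eq. (14c), Eqs. (2), (7) and (13) give $\Box A=-dw/\alpha-dv+\star d\tilde v$. Inverting Eq. (9) gives $f_1v=cw+m\tilde w$ and $f_1\tilde v=mw-s\tilde w$, so
$$
f_1(-dv+\star d\tilde v)=-c\,dw-s\star d\tilde w+m(\star dw-d\tilde w).
$$
By Eq. (11) and its dual, the right side equals $(s-c)\,dw+\kappa(sY-m\star Y)$, as required.

## III. Mode Counting and Vector Characteristics

### A. Vacuum Spectrum

In vacuum, $\partial\cdot v=0$ and $\Box w=0$. Equations (14b) and (14c), together with $d\,dw=0$, give the gauge-invariant relations
$$
\Box T_{\lambda\mu\nu}=-\mathcal D\,\partial_\lambda(dw)_{\mu\nu},\qquad\Box^2T_{\lambda\mu\nu}=0.\tag{16}
$$
Every mode therefore has $\omega^2=|\mathbf k|^2$. When $\mathcal D\ne0$, a wave with $dw\ne0$ drives the torsion resonantly. For $a_4=0$, this is the resonance in Eq. (38) of Ref. [7].

To count the modes, fix $\mathbf k\ne0$ and solve the equations in three steps.

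1. Equation (11) and $\partial\cdot w=\partial\cdot\tilde w=0$ determine the time derivatives of all eight components of $(w,\tilde w)$. Their solution space has dimension eight, with helicities $0,0,\pm1$.
2. Given $w$, Eq. (10) is the linearized Einstein equation with a conserved source. Modulo gauge it adds four dimensions, with helicities $\pm2$. No gauge freedom remains at $\mathbf k\neq0$.
3. Given $w$, $\tilde w$ and $h_{\mu\nu}$, Eq. (7) prescribes $\operatorname{div}A$ and $\operatorname{div}\star A$. These are Maxwell's equations, and both currents are conserved because $R=0$. They add four dimensions, with helicities $\pm1$.

The total is sixteen, which corresponds to two tensor, two scalar and four vector modes. This holds whenever $a_1a_2f_1\neq0$, including on the surfaces $s=0$ and $c=0$.

### B. Comparison with the Reduced Vector Action

The speeds can be checked directly. Take $h_{0i}=S_i$, $A_{0i}=C_i$ and $A_{ij}=\epsilon_{ijk}B_k$, all transverse. Then
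$$
\begin{gathered}
\kappa\mathcal L^{(2)}=\frac\alpha4(\partial_iS_j)^2+s\,\mathbf v^2+2m\,\mathbf v\cdot\tilde{\mathbf v}-c\,\tilde{\mathbf v}^2,\\
\mathbf v=\tfrac12\dot{\mathbf S}+\dot{\mathbf C}+\nabla\times\mathbf B,\qquad
\tilde{\mathbf v}=\dot{\mathbf B}-\nabla\times\mathbf C .
\end{gathered}\tag{17}
$$
Let $q=|\mathbf k|$. On helicity $p=\pm1$, the curl acts as $pq$, and the map $(S,C,B)\mapsto(S,v,\tilde v)$ has determinant $q^2-\omega^2$. The characteristic equation is thus
$$
a_1f_1\,(q^2-\omega^2)^2=0.\tag{18}
$$

References [10,11] use the variables $\beta=-S/2-C$, $\gamma=S/2-C$ and $\lambda=B$. In these variables, up to time derivatives,
$$
-2v\tilde v=2\dot\beta\dot\lambda-q^2\beta\lambda-q^2\gamma\lambda+pq\,\gamma\dot\beta .
$$
The parity-even terms of Eq. (17) agree with Eq. (25) of Ref. [10] in the flat limit, which is the vector action used in Ref. [11]. There, however, the last term above has the opposite sign relative to the other three. This sign produces the split speeds and the degeneracy surface $a_4^2=M_3^2$ of Ref. [11]. Neither is present in the theory (3).

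## IV. Exact Sourced Response

From now on a source is a smooth, conserved $\tau_{\mu\nu}$ of compact support in spacetime. We seek fields that vanish in the far past. The retarded inverses are
$$
\Box^{-1}f(x)=-\frac1{4\pi}\int\frac{f(t-|\mathbf x-\mathbf x'|,\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x',\qquad
\Box^{-2}f(x)=\frac1{8\pi}\int_{J^-(x)}f\,d^4x',\tag{19}
$$
where $J^-(x)$ is the solid past light cone. The second formula follows because $\Box$ maps the step function of $t-r$ to $-2\delta(t-r)/r$.

### A. Retarded Solution

Define
$$
U=-\kappa\,\Box^{-1}Y,\qquad\varphi=\frac\kappa{6a_2}\Box^{-1}\Theta.\tag{20}
$$
Equations (12) and (14) force $w=\operatorname{div}U+s\,d\varphi$ and
$$
\boxed{\;\bar h_{\mu\nu}=-\frac{2\kappa}\alpha\Box^{-1}\Theta_{\mu\nu}+\frac{2s}\alpha\eta_{\mu\nu}\varphi,\qquad
A=\frac{m\star U-sU}{f_1}+\mathcal D\,\Box^{-1}d\operatorname{div}U.\;}\tag{21}
$$
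The retarded field is therefore unique up to gauge.

It remains to check that Eq. (21) solves the original equations. Conservation of $\tau$ reads $\partial^\nu\Theta_{\mu\nu}=(\operatorname{div}Y)_\mu$. With Eq. (2), it gives
$$
\partial^\nu\bar h_{\mu\nu}=\frac2\alpha(\operatorname{div}U+s\,d\varphi)_\mu,\qquad h=4\Big(1+\frac s\alpha\Big)\varphi,
$$
$$
\operatorname{div}A=\frac{m\operatorname{div}\star U-c\operatorname{div}U}{f_1}-\frac{\operatorname{div}U}\alpha,\qquad
\operatorname{div}\star A=-\frac{m\operatorname{div}U+s\operatorname{div}\star U}{f_1}.
$$
Substitution in Eqs. (7) and (9) yields $\partial\cdot v=\Box\varphi$ and
$$
w=\operatorname{div}U+s\,d\varphi,\qquad\tilde w=-\operatorname{div}\star U+m\,d\varphi.\tag{22}
$$
Equation (11) now follows from the last identity in Eq. (2). Equation (10) follows from Eqs. (13) and (14b), both of which hold. Thus every source has a retarded field.

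### B. Far-Zone Fields

Let $u=t-r$, let $\mathbf n$ be the direction of observation, and put
$$
\hat f(u,\mathbf n)=\int f(u+\mathbf n\cdot\mathbf x,\mathbf x)\,d^3x.\tag{23}
$$
With $\ell^\mu=(1,\mathbf n)$, we have $\widehat{\partial_\mu f}=-\ell_\mu\partial_u\hat f$. As $r\to\infty$ at fixed $u$, Eq. (19) gives
$$
\Box^{-1}f=-\frac{\hat f}{4\pi r}+O(r^{-2}),\qquad
\Box^{-2}f=\frac1{8\pi}\int_{-\infty}^u\hat f\,du'+O(r^{-1}).
$$

Subscripts $\pm$ denote contraction with $(1,\pm\mathbf n)$. The indices $I,J=1,2$ refer to an orthonormal transverse basis with $(1,2,\mathbf n)$ right-handed. Conservation gives $\hat\tau_{\mu+}=0$, that is, $\hat\Theta_{+\mu}=\hat Y_{+\mu}$. Define
$$
\begin{gathered}
H_{IJ}=\hat\Theta_{IJ}-\tfrac12\delta_{IJ}\hat\Theta_{KK},\qquad N_I=\hat Y_{+I},\\
X=\hat\Theta,\qquad y=\hat Y_{+-},\qquad z=\hat Y_{12}.
\end{gathered}\tag{24}
$$
Then $\hat\Theta_{KK}=X+y$.

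At order $1/r$ the curvature depends only on $h_{IJ}$, $h_{+I}$ and $h_{++}$. Equation (21) gives
$$
h_{IJ}=\frac\kappa{2\pi\alpha r}\Big[H_{IJ}+\frac{\delta_{IJ}}2\Big(y+\frac{sX}{3a_2}\Big)\Big],\qquad
h_{+I}=\frac{\kappa N_I}{2\pi\alpha r},\qquad h_{++}=0.\tag{25}
$$
A detector thus sees two tensor polarizations, a breathing mode, and two vector polarizations with amplitude $N_I$.

The last term of Eq. (21) contributes $\kappa\mathcal D\,\Box^{-2}\partial_\lambda(d\operatorname{div}Y)_{\mu\nu}$ to the torsion. All other terms are $O(1/r)$. Regarding $N_I$ as a transverse four-vector, we obtain
$$
T_{\lambda\mu\nu}=-\frac{\kappa\mathcal D}{8\pi}\,\ell_\lambda\big(\ell_\mu\ddot N_\nu-\ell_\nu\ddot N_\mu\big)+O(r^{-1}).\tag{26}
$$
If $\mathcal DN_I\not\equiv0$, the torsion does not decay at null infinity. Since it is gauge invariant, no gauge restores a $1/r$ falloff. This is not an exceptional case: $\mathcal D<0$ throughout the region
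$$
a_1<0,\qquad s>0,\qquad c<0,\qquad f_1<0,\tag{$*$}
$$
which contains the kinetically positive region of Ref. [11].

## V. Energy–Momentum Balance

The falloff needed for the usual flux formula fails, so we work at finite radius. Let $\mathfrak t_\mu{}^\nu$ be the Noether current of the quadratic Lagrangian, which Ref. [11] identifies with the second-order Møller current. The field equations give $\partial_\nu\mathfrak t_\mu{}^\nu=\tau\cdot\partial_\mu e$.

In any fixed ball, the field (21) vanishes at early and late times. For the $\Box^{-1}$ terms this is Huygens' principle. For the $\Box^{-2}$ term, Eq. (19) at late times is the spacetime integral of a derivative. The four-momentum that crosses any sphere enclosing the source is therefore exactly
$$
P^\mu=(E,\mathbf P)=-\int d^4x\;\tau\cdot\partial^\mu e.\tag{27}
$$
It is finite, gauge invariant and independent of the radius. Adding a time-independent source, such as a static mass, leaves $E$ unchanged.

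### A. Spectral Form

We Fourier transform with $e^{i\omega t-i\mathbf k\cdot\mathbf x}$ and keep the same letters for the transforms. Put $k^\mu=(\omega,q\mathbf n)$ and $j_\mu=k^\nu Y_{\nu\mu}$. For $\omega>0$, Eq. (21) gives
$$
\begin{gathered}
\tau^*\cdot e=\kappa\left[\frac{\mathcal Q}{k^2-i0}+\frac{2\mathcal D\,j^*\cdot j}{(k^2-i0)^2}\right],\\
\mathcal Q=\frac1\alpha\Big[\Theta_{\mu\nu}^*\Theta^{\mu\nu}-\Big(\frac12-\frac s{6a_2}\Big)|\Theta|^2\Big]+\frac{Y^*\cdot(m\star Y-sY)}{f_1}.
\end{gathered}\tag{28}
$$
Both numerators are real.

Equation (27) becomes $P^\mu=2(2\pi)^{-4}\int_{\omega>0}d^4k\,k^\mu\operatorname{Im}(\tau^*\cdot e)$. The imaginary parts of the two poles are $\pi\delta(k^2)$ and $-\pi\delta'(k^2)$. Integrating over $q$ at fixed $\omega$ gives
$$
P^\mu=\frac\kappa{16\pi^3}\int_0^\infty d\omega\oint d\Omega\,
\Big[\omega k^\mu\mathcal Q+\frac{\mathcal D}\omega\,\partial_q\big(q\,k^\mu\,j^*\cdot j\big)\Big]_{q=\omega}.\tag{29}
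$$

At $q=\omega$, the transform of a function $f$ is the transform in $u$ of $\hat f$, so we may use the amplitudes (24). The duals are
$$
(\star Y)_{\pm I}=\mp\epsilon_{IJ}Y_{\pm J},\qquad(\star Y)_{12}=y/2,\qquad(\star Y)_{+-}=-2z .
$$
In the null basis the contractions in $\mathcal Q$ are then
$$
\begin{aligned}
\Theta_{\mu\nu}^*\Theta^{\mu\nu}&=|H|^2+\tfrac12|X+y|^2+\tfrac12|y|^2-2\operatorname{Re}N_I^*\Theta_{-I},\\
Y^*\cdot Y&=2|z|^2-\tfrac12|y|^2-2\operatorname{Re}N_I^*Y_{-I},\\
Y^*\cdot\star Y&=2\operatorname{Re}y^*z-2\operatorname{Re}N_I^*(\star Y)_{-I}.
\end{aligned}\tag{30}
$$

Off the light cone,
$$
j^*\cdot j=|\omega Y_{0I}+qY_{nI}|^2-(q^2-\omega^2)|Y_{0n}|^2,
$$
where the subscript $n$ denotes the component along $\mathbf n$. Using $2Y_{nI}=Y_{+I}-Y_{-I}$ and $y=-2Y_{0n}$, we find
$$
\omega^{-2}\,\partial_q(q\,j^*\cdot j)\big|_{q=\omega}=\operatorname{Re}N_I^*\big(2N_I+2N_I'-Y_{-I}\big)-\tfrac12|y|^2.\tag{31}
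$$
Here $N_I'=q\,\partial_qY_{+I}$. In the time domain this is
$$
N_I'(u,\mathbf n)=\partial_u\int(\mathbf n\cdot\mathbf x)\,Y_{+I}(u+\mathbf n\cdot\mathbf x,\mathbf x)\,d^3x .
$$

### B. Radiated Energy and Momentum

We insert Eqs. (30) and (31) in Eq. (29) and apply Parseval's theorem. For the spatial components, $\partial_q$ also acts on $k^i=qn^i$ and produces one more term. The result is
$$
\boxed{\begin{gathered}
E=\frac\kappa{16\pi^2}\int du\oint d\Omega\;\mathcal F,\qquad
\mathbf P=\frac\kappa{16\pi^2}\int du\oint d\Omega\;\mathbf n\,\big(\mathcal F+\mathcal D\,\dot N_I\dot N_I\big),\\
\mathcal F=\frac1\alpha\dot H_{IJ}\dot H_{IJ}+\mathcal F_S+\dot N_I\dot\Xi_I ,
\end{gathered}}\tag{32}
$$
where
$$
\mathcal F_S=\frac1\alpha\Big(\frac{s\dot X^2}{6a_2}+\dot X\dot y+\frac32\dot y^2\Big)+\frac1{f_1}\Big(\frac c2\dot y^2+2m\,\dot y\dot z-2s\,\dot z^2\Big),\tag{33}
$$
$$
\Xi_I=-\frac2\alpha\hat\Theta_{-I}+\frac2{f_1}\big(s\hat Y-m\star\hat Y\big)_{-I}+\mathcal D\big(2N_I+2N_I'-\hat Y_{-I}\big).\tag{34}
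$$
These formulas include all multipoles and assume no slow motion. For $\mathcal D\neq0$ it is the integrals that we identify with Møller fluxes, not $\mathcal F$ pointwise.

When $s\ne0$, the scalar term is a sum of two squares,
$$
\mathcal F_S=\frac s{6\alpha a_2}\Big(\dot X+\frac{3a_2}s\dot y\Big)^2-\frac{2s}{f_1}\Big(\dot z-\frac m{2s}\dot y\Big)^2.\tag{35}
$$
Their signs reproduce the scalar no-ghost conditions of Ref. [11]. The vector term, by contrast, is bilinear in the amplitudes $N_I$ and $\Xi_I$.

As a simple application, let $Y=0$ and impose Eq. (5). Then $\mathcal F=(1-\epsilon)\dot H_{IJ}\dot H_{IJ}+\frac\epsilon2\dot X^2$, independently of $a_3$ and $a_4$. For slow motion, $\hat\Theta_{ij}\simeq\frac12\ddot I_{ij}$, where $I_{ij}$ is the second mass moment, with trace $I$ and trace-free part $Q_{ij}$. To leading order in the velocity,
$$
E=G\int dt\left[\frac15\Big(1-\frac56\epsilon\Big)\dddot Q_{ij}\dddot Q_{ij}+\frac\epsilon9\dddot I^{\,2}\right].
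$$

## VI. Spin Currents and the Sign of the Radiated Energy

### A. Selection Rule

We first show that
$$
\boxed{\;N_I\equiv0\quad\Longleftrightarrow\quad Y=\tfrac12\big(dJ+\star d\tilde J\big)\ \text{ for compactly supported one-forms }J,\tilde J.\;}\tag{36}
$$
By Eq. (7), the right side says that the interaction has the form $\frac12K\cdot h+J\cdot v+\tilde J\cdot\tilde v$, with $K_{\mu\nu}$ symmetric and conserved. The spin current then couples only to the vector and axial torsion.

Suppose $Y$ has this form. Since $\widehat{dJ}$ is proportional to $\ell\wedge\partial_u\hat J$, its $(+I)$ components vanish, and so do those of its dual. Hence $N_I=0$.

Conversely, suppose $N_I\equiv0$. By Eq. (22), $dw=-\kappa\Box^{-1}f$ with $f=d\operatorname{div}Y$, and $\hat f=\ell\wedge\ddot N=0$. The Fourier transform of $f$ therefore vanishes on the light cone, so its retarded and advanced solutions coincide. It follows that $dw$ is supported in both the causal future and the causal past of the source, and this intersection is compact. (This is the standard argument for nonradiating sources; compare Ref. [12].)

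By Eq. (11), $d\tilde w$ also has compact support. On $\mathbb R^4$, a closed two-form of compact support is $d$ of a one-form of compact support [13]. Thus $dw=-\frac\kappa2dJ$ and $d\tilde w=-\frac\kappa2d\tilde J$, and Eq. (11) gives Eq. (36).

Spinless matter satisfies Eq. (36). So does a Dirac source, whose spin current is totally antisymmetric [1] and gives $Y\propto\star dJ_5$. For all such sources the torsion falls off as $1/r$, and $E\geq0$ whenever $a_1<0$, $sa_2>0$ and $sf_1<0$.

### B. Unbounded Negative Radiation

Now take any source with $N_I\not\equiv0$. For a compactly supported, divergence-free spatial vector $\mathbf g(t,\mathbf x)$, set
$$
K_{00}=0,\qquad K_{0i}=K_{i0}=\Delta g_i,\qquad K_{ij}=\partial_i\dot g_j+\partial_j\dot g_i.\tag{37}
$$
This tensor is symmetric, traceless and conserved. It has $\hat K_{IJ}=0$ and $\hat K_{-I}=2\partial_u^2\hat g_I$. Adding a real multiple $\chi K$ to $\tau$ changes none of the amplitudes (24). It only shifts $\Xi_I$ by $-4\chi\,\partial_u^2\hat g_I/\alpha$.

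Choose $\mathbf g=\nabla\times\nabla\times\dot{\mathbf M}$ with $M_i=(\operatorname{div}Y)_i$. Since $\hat M_I=-\dot N_I$, we have $\hat g_I=\partial_u^4N_I$. Three integrations by parts in Eq. (32) give
$$
E[\tau+\chi K]=E[\tau]+\frac{\kappa\chi}{4\pi^2\alpha}\int du\oint d\Omega\;\big|\partial_u^4N\big|^2.\tag{38}
$$
The integral is positive, because $N_I$ is nonzero and has compact support in $u$.

The radiated energy therefore takes **every real value** among sources with the same spin current and the same waveform (25). Energy conditions on the matter do not prevent this, since a large static mass density can be added without changing $E$.

### C. Intrinsic-Spin Dipole

Consider a body at rest that exchanges its intrinsic spin $\boldsymbol\Sigma(t)$ with internal orbital angular momentum. With a smooth profile $\varrho(\mathbf x)$ of unit integral, the source is
$$
\tau_{00}=0,\qquad\tau_{0i}=\tau_{i0}=\tfrac12\epsilon_{ijk}\Sigma_k\,\partial_j\varrho,\qquad
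\tau_{ij}=\tfrac12\epsilon_{ijk}\dot\Sigma_k\,\varrho .
$$
It is conserved and traceless. Its amplitudes satisfy $H_{IJ}=X=y=0$ and $\hat\Theta_{-I}=-\hat Y_{-I}=N_I$.

In the point limit, $N_I'=0$, $z=\frac12\mathbf n\cdot\dot{\boldsymbol\Sigma}$ and $|N|=\frac12|\mathbf n\times\dot{\boldsymbol\Sigma}|$. Hence
$$
\mathcal F=-\frac{2s}{f_1}\dot z^2+\Big(3\mathcal D-\frac2\alpha-\frac{2s}{f_1}\Big)|\dot N|^2 .
$$
Integrating over directions gives
$$
E=-G\left(\frac5{3\alpha}+\frac c{f_1}\right)\int|\ddot{\boldsymbol\Sigma}|^2\,dt.\tag{39}
$$

This is strictly negative throughout the region $(*)$. In that region $c/f_1\ge1/s$, and on the Newtonian surface $1/s\simeq1/\epsilon$ for small $\epsilon$. The negative emission therefore grows as the post-Newtonian parameter $\epsilon$ tends to zero.

### D. Instability of a Coupled Oscillator

The negative energy has a dynamical effect. Let $\mathbf g(\mathbf x)$ be compactly supported and divergence-free. For a function $\zeta(t)$, define the identically conserved source
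$$
\tau_{00}=0,\quad\tau_{0i}=(1+\chi)\,\zeta\,\Delta g_i,\quad\tau_{i0}=\chi\,\zeta\,\Delta g_i,\quad
\tau_{ij}=\chi\,\dot\zeta\,(\partial_ig_j+\partial_jg_i).
$$
Give $\zeta$ the positive-energy Lagrangian $\frac12(\dot\zeta^2-\omega_0^2\zeta^2)$ and the interaction $\gamma\int e\cdot\tau\,d^3x$, with a small constant $\gamma$.

At frequency $\omega$, the kernels of Eq. (19) are $-e^{i\omega R}/4\pi R$ and $ie^{i\omega R}/8\pi\omega$, with $R=|\mathbf x-\mathbf x'|$. Eliminating the field gives
$$
\omega_0^2-\omega^2=\gamma^2\,\Pi(\omega),\tag{40}
$$
where $\Pi$ is analytic for $\omega\ne0$. For real $\omega>0$, $\operatorname{Im}\Pi$ is a positive multiple of the spectral density of $E$ in Eq. (29).

The part of $\tau$ proportional to $\chi$ has the form (37), with $\hat K_{-I}=4N_I$. The spectral density thus depends on $\chi$ only through a term proportional to $-(\chi/\alpha)\oint|N|^2d\Omega$. Choose $\mathbf g$ so that its Fourier transform does not vanish identically on the sphere $q=\omega_0$. Then choose $\chi$ so that $\operatorname{Im}\Pi(\omega_0)<0$.

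By the implicit function theorem, Eq. (40) has the root
$$
\omega=\omega_0-\frac{\gamma^2\,\Pi(\omega_0)}{2\omega_0}+O(\gamma^4),
$$
and $\operatorname{Im}\omega>0$ for small $\gamma\neq0$. The coupled linear system has a solution that grows exponentially in time and decays exponentially in space. Such an oscillator exists for all the couplings considered so far.

## VII. Special Parameter Limits and Rank Changes

On degenerate surfaces not every source can be coupled. We call a source *admissible* if Eqs. (10) and (11) have a solution that vanishes in the far past. We define $E$ by Eq. (27).

### A. The Surface $a_2=0$ with $f_1\ne0$

Equation (12) now requires $\Theta=0$ and leaves $\partial\cdot v$ free. The derivation of Eq. (21) goes through with an arbitrary $\varphi$. This function enters only the trace part of $h_{\mu\nu}$, so it drops out of Eq. (27). Equations (32)–(34) hold with the terms containing $X$ omitted.

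The spin source of Sec. VI C and the tensor (37) are both traceless. Hence $E$ is again unbounded below.

### B. The Surface $f_1=0$

Suppose that the quadratic form in Eq. (6) has rank one. Then there is an angle $\theta$ such that
$$
s=\rho\cos^2\theta,\qquad m=\rho\sin\theta\cos\theta,\qquad c=-\rho\sin^2\theta,\qquad\rho=s-c\neq0.
$$
With $Z=v\cos\theta+\tilde v\sin\theta$, we have $(w,\tilde w)=\rho Z(\cos\theta,\sin\theta)$.

Equation (11) becomes $(\cos\theta-\sin\theta\,\star)Y=-(\rho/\kappa)\,dZ$. The left side is therefore closed and has compact support. For some compactly supported $J$ and some function $\phi$ vanishing in the far past,
$$
Y=\tfrac12(\cos\theta+\sin\theta\,\star)\,dJ,\qquad\rho Z=d\phi-\frac\kappa2J.\tag{41}
$$

The tensor
$$
K_{\mu\nu}=\Theta_{\mu\nu}-\cos\theta\,\big(\partial_{(\mu}J_{\nu)}-\eta_{\mu\nu}\,\partial\cdot J\big)
$$
is symmetric and conserved, and the interaction is $\frac12K\cdot h+J\cdot Z$. Let $K$ denote its trace. Equation (10) becomes
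$$
\alpha G_{\mu\nu}=\kappa K_{\mu\nu}+2\cos\theta\,(\partial_\mu\partial_\nu\phi-\eta_{\mu\nu}\Box\phi).
$$
Up to gauge, its solution is
$$
h_{\mu\nu}=-\frac{2\kappa}\alpha\Box^{-1}\Big(K_{\mu\nu}-\frac12\eta_{\mu\nu}K\Big)-\frac{2\cos\theta}\alpha\,\phi\,\eta_{\mu\nu}.\tag{42}
$$

It remains to find $A$. By Eq. (7), the second relation in Eq. (41) reads $\operatorname{div}A_\theta=W$, where
$$
A_\theta=(\cos\theta+\sin\theta\,\star)A,\qquad
W_\mu=\frac{\cos\theta}2(\partial_\mu h-\partial^\nu h_{\mu\nu})-\frac1\rho\Big(\partial_\mu\phi-\frac\kappa2J_\mu\Big).
$$
This is solvable exactly when $\partial\cdot W=0$, and then $A_\theta=d\,\Box^{-1}W$ is a solution. Using $-\alpha R=\kappa K-6\cos\theta\,\Box\phi$, the condition $\partial\cdot W=0$ becomes
$$
6a_2\,\Box\phi=\kappa\,\mathcal S,\qquad\mathcal S=\rho\cos\theta\,K+\alpha\,\partial\cdot J.\tag{43}
$$

For $a_2\ne0$, the admissible sources are thus exactly those of the form (41). In vacuum there are two tensor modes and the scalar $\phi$. Shifts of $A_\theta$ with zero divergence are an additional gauge symmetry.

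Substituting Eqs. (41) and (42) in Eq. (27), and dropping total derivatives, gives
$$
E=\int d^4x\left[\frac12K^{\mu\nu}\dot h^{(0)}_{\mu\nu}-\frac{\mathcal S\dot\phi}{\alpha\rho}\right],\tag{44}
$$
where $h^{(0)}$ is the first term of Eq. (42). Only simple poles occur. The calculation of Sec. V gives
$$
E=\frac\kappa{16\pi^2}\int du\oint d\Omega\left[\frac1\alpha\dot H_{IJ}\dot H_{IJ}+\frac{(\partial_u\hat{\mathcal S})^2}{6\alpha\rho a_2}\right],\tag{45}
$$
with $H_{IJ}$ built from $K_{\mu\nu}$. If $a_2=0$, admissibility also requires $\mathcal S=0$, and the second term is absent.

The two terms can be excited separately. For the first, take $J=0$ and $K_{\mu\nu}=C_{\mu\lambda\nu\sigma}\partial^\lambda\partial^\sigma f$. Here $f\neq0$ is a nonnegative test function and $C\neq0$ is a constant tensor with the symmetries of the Weyl tensor. For the second, when $a_2\neq0$, take $K_{\mu\nu}=0$ and $J_\mu=f\delta_\mu^0$. Consequently $E\ge0$ for all admissible sources exactly when $\alpha>0$ and $\rho a_2\ge0$.

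In the remaining case, $s=c=m=0$. Equation (11) requires $Y=0$, and the theory is linearized general relativity with coupling $\kappa/\alpha$. Only the first term of Eq. (45) survives.

### C. Positivity Criterion

Sections VI B, VI C, VII A and VII B cover all couplings with $a_1\neq0$. The radiated energy is nonnegative for every admissible source if and only if
$$
\boxed{\;a_1<0,\qquad a_4^2=-9sc,\qquad(s-c)\,a_2\ge0.\;}\tag{46}
$$
Since $s-c=a_2+\frac49a_3$, this is the condition stated in the abstract. For all other couplings, rescaling a source of negative energy shows that $E$ is unbounded below. Table II summarizes the classification.

**Table II.** Linear theory for $a_1a_2\neq0$.

| Couplings | Modes | Admissible $Y$ | Radiated energy |
|---|---|---|---|
| $f_1\ne0$ | 8 | All | Unbounded below |
| $f_1=0$, $s\ne c$ | 3 | Eq. (41) | Nonnegative iff $a_1<0$ and $(s-c)a_2>0$ |
| $s=c=a_4=0$ | 2 | $Y=0$ | Nonnegative iff $a_1<0$ |

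For $a_4=0$, Eq. (46) reproduces the stable Types 2, 3, 6 and 8 of Ref. [8]. On the Newtonian surface (5), it leaves two families:

- $\epsilon=0$, $a_4=0$ and $c\le0$;
- $0<\epsilon<1$, $\epsilon\ne\frac14$ and $a_4^2=-9sc$.

The second family violates parity whenever $c\neq0$. It is the boundary $a_4^2=M_1^2$ that Ref. [11] sets aside as degenerate.

In vacuum, the substitution $A\to A_\theta/\cos\theta$ maps the linear theory of this family to Type 3. Up to normalization, this is the duality rotation introduced in Ref. [3]. The substitution changes which spin currents are admissible.

## VIII. Discussion and Conclusion

We have obtained the retarded field and the radiated four-momentum of the linearized four-parameter tetrad theory for every admissible compact source and every choice of couplings with a graviton. The parity-odd term does not split the vector speeds. It shifts the degeneracy surface to $f_1=0$, changes the double-pole coefficient $\mathcal D$, and mixes the two parities of the spin source.

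The vector ghost survives everywhere off that surface. In the nondegenerate theory it is emitted precisely by the sources that violate Eq. (36). For $\mathcal D\neq0$, their torsion fails to decay at null infinity. Their radiated energy can have either sign, and it can drive an exponential instability. Nonnegative emission for all sources holds exactly on the set (46).

These are statements about the linearized theory. The oscillator of Sec. VI D is a linear model of matter. Self-gravitating binaries require the nonlinear gravitational stresses, which need not satisfy Eq. (36). The extra gauge symmetry on $f_1=0$ may also fail at higher order, as it does in the one-parameter parity-even theory [14]. We therefore make no claim that the parity-violating family is nonlinearly consistent.

## References

1. K. Hayashi and T. Shirafuji, Phys. Rev. D **19**, 3524 (1979).
2. F. Müller-Hoissen and J. Nitsch, Phys. Rev. D **28**, 718 (1983).
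3. T. Shirafuji and G. G. L. Nashed, Prog. Theor. Phys. **98**, 1355 (1997), arXiv:gr-qc/9711010.
4. P. van Nieuwenhuizen, Nucl. Phys. B **60**, 478 (1973).
5. R. Kuhfuss and J. Nitsch, Gen. Relativ. Gravit. **18**, 1207 (1986).
6. M. Hohmann, M. Krššák, C. Pfeifer and U. Ualikhanova, *Propagation of gravitational waves in teleparallel gravity theories*, arXiv:1807.04580.
7. A. Golovnev, A. N. Semenova and V. P. Vandeev, *Gravitational Waves in New General Relativity*, arXiv:2309.02853.
8. S. Bahamonde, D. Blixt, K. F. Dialektopoulos and A. Hell, *Revisiting Stability in New General Relativity*, arXiv:2404.02972.
9. E. Sakane and T. Kawai, *Energy-Momentum and Angular Momentum Carried by Gravitational Waves in Extended New General Relativity*, arXiv:gr-qc/0209114.
10. Y. Kang, M. Li and Y. Tong, *Cosmological Perturbations of Extended NGR Model with Parity Violation*, arXiv:2507.03363.
11. G. G. L. Nashed, *Sourced Gravitational Radiation in Parity-Violating Tetrad Gravity*, arXiv:2609.22396.
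12. F. G. Friedlander, Proc. London Math. Soc. **27**, 551 (1973).
13. R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology* (Springer, 1982), Sec. I.4.
14. J. Beltrán Jiménez and K. F. Dialektopoulos, *Non-Linear Obstructions for Consistent New General Relativity*, arXiv:1907.10038.
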